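\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate, fullpage}
\usepackage{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem*{defn}{Definition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbb P}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\cha}{char}

\title[Conductors and discriminants by counting discs]{Conductors and discriminants of hyperelliptic curves with rational Weierstrass points: a proof by counting discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a discrete valuation ring whose residue field is perfect and not of characteristic $2$, and let $C$ be a hyperelliptic curve over its fraction field. Suppose that the Weierstrass points of $C$ are defined over an unramified extension. A theorem of Srinivasan bounds the negative of the Artin conductor of the minimal regular model of $C$ by the minimal discriminant of $C$. We give a short proof. It counts the components of one model of the projective line directly, by assigning each component that contributes to the conductor to a disc containing at least two branch points.
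\end{abstract}

\maketitle

\section{Introduction}
\subsection{}
Fix a discrete valuation ring $R$ with fraction field $K$, valuation $\nu$ and perfect residue field $k$ of characteristic different from $2$, and put $S=\Spec R$. Consider a hyperelliptic curve $C$ over $K$ of genus $g\geq 1$, by which we mean a smooth, projective, geometrically integral curve together with a map of degree $2$ to $\P^1_K$. Its Weierstrass points are the $2g+2$ ramification points of this map. Two integers measure how badly $C$ reduces. The first comes from regular models, that is, from proper, flat, regular $S$-schemes $X$ with generic fiber $C$. The Artin conductor of such a model is
\[ \Art(X/S)=\chi(X_{\overline K})-\chi(X_{\overline k})-\delta . \]
Here $\chi$ is the \'etale Euler characteristic and $\delta$ is the Swan conductor of $H^1_{\mathrm{et}}(C_{\overline K},\Q_\ell)$, which is the same for all primes $\ell\neq\cha k$ \cite[Expos\'e IX, \S4]{SGA7}.

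The second comes from equations. Since $2$ is a unit, we can complete the square in any integral Weierstrass equation for $C$ and write it as $y^2=f(x)$, with $f\in R[x]$ of degree $2g+1$ or $2g+2$. Write $\disc(f)$ for the discriminant of $f$ as a binary form of degree $2g+2$. The minimal discriminant $\nu(\Delta)$ is the least value of $\nu(\disc(f))$ over all such equations.

For the minimal regular model $\mathcal X$ of an elliptic curve, the Ogg--Saito formula \cite{Ogg,Saito} says that $-\Art(\mathcal X/S)=\nu(\Delta)$. In genus $2$, Liu \cite{Liu94} proved that the left side is at most the right side, and that it can be smaller. Srinivasan obtained the following result in every genus \cite[Theorem 1.2]{Sri15}. Our purpose is to give a simpler proof of it.

\begin{thm}\label{main}
Let $R$ be a discrete valuation ring with perfect residue field of characteristic different from $2$, and let $C$ be a hyperelliptic curve over its fraction field $K$. Suppose that the Weierstrass points of $C$ are rational over the fraction field $K^{\mathrm{sh}}$ of the strict Henselization of $R$. Then the minimal proper regular model $\mathcal X$ of $C$ satisfies
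\[ -\Art(\mathcal X/S)\leq \nu(\Delta). \]
\end{thm}

The proof in \cite{Sri15} constructs a regular model $X$ of $C$ as a double cover of a model $Y$ of $\P^1_K$, extending a construction of Kausz \cite{Kausz}. It determines the multiplicities and intersection numbers in the special fiber of $X$, splits the conductor into local terms, and redistributes these terms twice before comparing them with the discriminant. The hypothesis on the Weierstrass points was later removed, for $\cha k>2g+1$ in \cite{Sri19} and for all $\cha k\neq 2$ by Obus and Srinivasan \cite{OS}. Tame cyclic covers are treated in \cite{OSS,Stewart}.

The shortest earlier proof that we know is the one in \cite{OS}, whose central argument is credited there to a referee. It reduces the problem to bounding the number $e$ of vertical components of $Y$ along which $f$ has even order. The bound is proved by induction along a resolution of the branch divisor $B$, which acquires new components as the resolution proceeds. The quantity followed through the induction is the colength of $\O_B$ in its normalization. This requires formulae for the colength of a sum of divisors and of a strict transform, and a comparison of the colength with the discriminant. One must also know that the resolution terminates, since the colength does not drop when a triple point is blown up.

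We replace all of this by a direct count (Lemma~\ref{count}). A disc $a+t^nR$, where $t$ is a uniformizer and $n\geq1$, contributes $w(w-1)$ to the discriminant if it contains $w$ roots of $f$. Each even component contributes $2$ to the conductor. We assign the even components to discs in such a way that a disc as above receives just one of them, or else has odd $w\geq 3$ and receives at most $w$. The theorem then comes down to
\[ 1\leq \binom w2 \quad (w\geq 2) \qquad\text{and}\qquad w\leq\binom w2\quad (w\geq3). \]
The proof uses no resolution theorem, no invariants of curve singularities and no intersection theory. It does use the rationality of the Weierstrass points, and we do not reprove the more general theorem of \cite{OS}.

The count is the new step. The preparations for it are known, and we include their short proofs. Section~\ref{model} constructs the model of \cite[\S2]{Sri15}, indexing its components by discs in the manner of the cluster pictures of \cite{DDMM}. Section~\ref{conductor} shows that $-\Art(X/S)=2(e-1)$. This is the split case of \cite[Proposition 2.7]{OS}, and the Riemann--Hurwitz argument for it comes from \cite[Lemma 2.2]{Sri19}. Section~\ref{discriminant} writes the discriminant as a sum over discs, as in \cite[\S7]{Sri15}. Section~\ref{comparison} contains the count, the proof of Theorem~\ref{main}, and the resulting bound on the number of components of the special fiber of $\mathcal X$.

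\subsection{Notation}\label{notation}
We use two standard facts about the minimal regular model \cite[\S\S9.2--9.3]{LiuBook}. Its formation commutes with strict Henselization, and every regular model is obtained from it by a sequence of blow-ups at closed points.

Choose an equation $y^2=f(x)$ over $R$ with $\nu(\disc(f))=\nu(\Delta)$; its minimality will play no further role. Passing to the strict Henselization changes neither $\nu(\disc(f))$ nor $\Art(\mathcal X/S)$. We may therefore assume that $R$ is Henselian, that $k$ is algebraically closed, and that the Weierstrass points are $K$-rational. Let $t$ be a uniformizer and put $d=2g+2$.

By Gauss's lemma, the form $F(x,z)=z^df(x/z)$ is an element of $R$ times a product of $d$ primitive linear forms $L_i\in R[x,z]$. As $k$ is infinite, there is an $\alpha\in R$ for which every $L_i(\alpha,1)$ is a unit. Replace $F(x,z)$ by $F(\alpha x-z,x)$. This substitution has determinant $1$, so it preserves the curve and the discriminant, and it makes the coefficient of $x$ in each linear factor a unit. Thus we may assume that
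\[ f(x)=c\prod_{i=1}^{d}(x-a_i),\qquad c\in R\setminus\{0\},\quad a_1,\dots,a_d\in R \text{ distinct}. \]
The constant $c$ need not be a unit.

The special fiber of an $S$-scheme $Z$ is denoted $Z_s$. On any model of $\P^1_K$, we write $P_i$ for the section extending the point $x=a_i$. A curve and its strict transforms are denoted by the same letter. Euler characteristics are taken with compact supports, so they are additive over partitions into locally closed subsets. In particular, blowing up a closed point of a regular model replaces a point by a copy of $\P^1_k$, and so raises the Euler characteristic of the special fiber by $1$.

\section{Construction of a regular model from discs}\label{model}

\begin{defn}
A \emph{disc} of depth $n\geq0$ is a coset $D=a+t^nR\subseteq R$ that contains at least two of the roots $a_i$. Its \emph{weight} $w_D$ is the number of roots that it contains. If $n\geq1$, its \emph{parent} is the disc $D^+=a+t^{n-1}R$.
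\end{defn}

There are finitely many discs, because the roots are distinct. The only disc of depth $0$ is $R$, and $w_R=d$. The discs containing a given root are totally ordered by inclusion.

\begin{lemma}\label{tree}
There is a model $Z$ of $\P^1_K$, obtained from $\P^1_R$ by successively blowing up closed points, with the following properties.
\begin{enumerate}[\upshape (a)]
\item The components of $Z_s$ are projective lines $E_D$, one for each disc $D$. For $D\neq R$, the lines $E_D$ and $E_{D^+}$ cross transversally at one point. These points are distinct, and the lines meet nowhere else.
\item The sections $P_i$ are pairwise disjoint. The only component that $P_i$ meets is $E_D$, where $D$ is the smallest disc containing $a_i$, and the intersection is transverse.
\item The order $m_D$ of $f$ along $E_D$ satisfies $m_R=\nu(c)$ and $m_D=m_{D^+}+w_D$ for $D\neq R$.
\end{enumerate}
\end{lemma}

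\begin{proof}
For a disc $D=a+t^nR$, put $x_D=(x-a)/t^n$ and $U_D=\Spec R[x_D]$. The closed points of the special fiber of $U_D$ correspond to the cosets of $t^{n+1}R$ in $D$. The section $P_i$ passes through such a point exactly when the coset contains $a_i$.

Start with $\P^1_R\supset U_R$, whose special fiber is $E_R$. Run through the discs $D\neq R$ in order of increasing depth, and blow up the point of $U_{D^+}$ that corresponds to $D$. Using the same center $a$ for $D$ and $D^+$, this point has ideal $(t,x_{D^+})$, and $x_D=x_{D^+}/t$. So $U_D$ is a chart of the blow-up. It contains all of the exceptional line $E_D$ except the point where $E_D$ crosses $E_{D^+}$, and it meets no other component. This proves (a).

If $D=a+t^nR$ is the smallest disc containing $a_i$, then $a_i+t^{n+1}R$ contains no other root. The corresponding point of $U_D$ is therefore never blown up, and lies on no other $P_j$. There $E_D$ and $P_i$ are cut out by $t$ and $x_D-(a_i-a)/t^n$, which proves (b).

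For any disc $D=a+t^nR$ we have $x-a_i=t^nx_D+(a-a_i)$, so
\[ m_D=\nu(c)+\sum_{i=1}^d\min\{n,\nu(a-a_i)\}. \]
When $n$ is lowered by $1$, the $i$th term drops by $1$ if $a_i\in D$ and is unchanged otherwise. This proves (c).
\end{proof}

Call a prime divisor on a regular model of $\P^1_K$ \emph{even} or \emph{odd} according to the parity of the order of $f$ along it, and give a disc $D$ the parity of $E_D$. The pole of $f$ at infinity has even order $d$, so the odd divisors on $Z$ are the $P_i$ and the $E_D$ with $D$ odd. By Lemma~\ref{tree}, they meet only in transverse crossings of two divisors at a time.

Let $Y$ be the blow-up of $Z$ at all the crossings of two odd divisors. At such a point, $f$ is a square times $uv$ for a regular system of parameters $u,v$. The exceptional line is therefore even, and it separates the two odd divisors. Hence the union $B$ of the odd divisors on $Y$ is the \emph{disjoint} union of the $d$ sections $P_i$ and the odd lines $E_D$. In particular, $B$ is regular. Let $X$ be the normalization of $Y$ in the function field $K(C)=K(x)(\sqrt f)$.

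\begin{lemma}\label{regular}
The scheme $X$ is a regular model of $C$. The map $X\to Y$ is \'etale of degree $2$ over $Y\setminus B$, and the reduced preimage of $B$ maps isomorphically to $B$.
\end{lemma}

\begin{proof}
The extension $K(C)/K(x)$ is separable, so $X$ is finite over $Y$. Thus $X$ is proper and flat over $S$, with generic fiber $C$. Let $A$ be the local ring of $Y$ at a closed point $p$. Since $A$ is factorial, $f$ is a square in $K(x)$ times a local equation $h\in A$ of $B$. The ring $A'=A[z]/(z^2-h)$ is finite over $A$ and has fraction field $K(C)$. If $p\notin B$, then $2h$ is a unit and $A'$ is \'etale over $A$. If $p\in B$, then the maximal ideal of $A$ has the form $(h,u)$, and $A'$ is local with maximal ideal $(z,u)$ and with $A'/(z)=A/(h)$. In both cases $A'$ is regular, so it is the normalization of $A$ in $K(C)$. All the assertions follow.
\end{proof}

\section{A formula for the Artin conductor}\label{conductor}

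\begin{lemma}\label{art}
Let $e$ be the number of even components of $Y_s$. Then $-\Art(X/S)=2(e-1)$.
\end{lemma}

\begin{proof}
We first show that $\delta=0$, using $\ell=2$. The $2$-torsion of the Jacobian of a hyperelliptic curve in characteristic not $2$ is generated by the differences of Weierstrass points (see \cite[\S6]{PS}), so here it is $K$-rational. The Galois group therefore acts on the $2$-adic Tate module through the kernel of $\GL_{2g}(\Z_2)\to\GL_{2g}(\Z/2\Z)$, which is a pro-$2$ group. Wild inertia is trivial or pro-$p$ for an odd prime $p$. So it acts trivially on the Tate module, and hence on $H^1_{\mathrm{et}}(C_{\overline K},\Q_2)$.

Let $r$ be the number of odd components of $Y_s$. Since $Y$ is obtained from $\P^1_R$ by $e+r-1$ blow-ups, $\chi(Y_s)=e+r+1$. Since $B_s$ is a disjoint union of $d$ points and $r$ projective lines, $\chi(B_s)=d+2r$. An \'etale double cover of a curve over $k$ doubles the Euler characteristic: by additivity this reduces to the case of a smooth curve, where it is the Riemann--Hurwitz formula, as $\cha k\neq2$. Lemma~\ref{regular} now gives
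\[ \chi(X_s)=2\chi(Y_s)-\chi(B_s)=2e+2-d. \]
Subtracting $\chi(X_{\overline K})=2-2g=4-d$ gives the result.
\end{proof}

\section{The discriminant as a sum over discs}\label{discriminant}

\begin{lemma}\label{disc}
We have
\[ \tfrac12\,\nu(\Delta)=(d-1)\,\nu(c)+\sum_{D\neq R}\binom{w_D}{2}. \]
\end{lemma}

\begin{proof}
The discriminant of $f$ is $c^{2d-2}\prod_{i<j}(a_i-a_j)^2$. Two roots $a_i$ and $a_j$ lie together in exactly $\nu(a_i-a_j)$ discs other than $R$, and a disc $D$ contains $\binom{w_D}{2}$ pairs of roots.
\end{proof}

\section{Comparison of the conductor and the discriminant}\label{comparison}

By the construction of $Y$, the even components of $Y_s$ are of three kinds. We assign each of them to a disc.
\begin{enumerate}[\upshape (i)]
\item The line $E_D$, where $D$ is even, is assigned to $D$.
\item The line separating $E_D$ from $E_{D^+}$, where $D$ and $D^+$ are both odd, is assigned to $D$.
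\item The line separating a section $P_i$ from an odd component is assigned to the \emph{largest} odd disc containing $a_i$.
\end{enumerate}
By Lemma~\ref{tree}(b), each root $a_i$ gives at most one line of kind (iii), and if it gives one then it does lie in an odd disc. Let $e_D$ be the number of components assigned to $D$, so that $e=\sum_D e_D$.

\begin{lemma}\label{count}
We have $e_R\leq 1+(d-1)\,\nu(c)$, and $e_D\leq\binom{w_D}{2}$ for every disc $D\neq R$.
\end{lemma}

\begin{proof}
An even disc receives only its line of kind (i). An odd disc with an odd parent receives only its line of kind (ii), since it is not the largest odd disc containing any root. In both cases $e_D=1$, and the required bound holds because $\nu(c)\geq0$ and $w_D\geq2$.

Any other disc $D$ is odd and has no odd parent. It receives only lines of kind (iii), at most one for each root that it contains, so $e_D\leq w_D$. If $D=R$, then $\nu(c)=m_R$ is odd, and $w_R=d\leq1+(d-1)\,\nu(c)$. If $D\neq R$, then $w_D=m_D-m_{D^+}$ is odd. Hence $w_D\geq3$, and so $w_D\leq\binom{w_D}{2}$.
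\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The model $X$ is obtained from $\mathcal X$ by blowing up closed points, so $\chi(\mathcal X_s)\leq\chi(X_s)$. The other two terms of the Artin conductor depend only on $C$. By Lemmas~\ref{art}, \ref{count} and \ref{disc},
\[ -\Art(\mathcal X/S)\leq-\Art(X/S)=2(e_R-1)+2\sum_{D\neq R}e_D\leq\nu(\Delta). \qedhere \]
\end{proof}

\begin{remark}
Each estimate in Lemma~\ref{count} can be an equality. In the following examples, the roots are distinct modulo $t$ except as stated.
\begin{itemize}
\item If $c$ is a unit and $\nu(a_1-a_2)=m$, then $e=m+1$ and $\nu(\disc(f))=2m$.
\item If $c$ is a unit and $a_1,a_2,a_3$ are congruent modulo $t$ but distinct modulo $t^2$, then $e=4$ and $\nu(\disc(f))=6$.
\item If $c=t$, then $e=d$ and $\nu(\disc(f))=2d-2$.
\end{itemize}
On the other hand, the proof shows that $e_D\leq w_D$ for every disc. The inequality of Theorem~\ref{main} is therefore strict as soon as four roots are congruent modulo $t$, as was observed in \cite{Sri19}.
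\end{remark}

As in \cite{Sri15}, the theorem bounds the size of the special fiber.

\begin{corollary}
Under the hypotheses of Theorem~\ref{main}, the geometric special fiber of $\mathcal X$ has at most $\nu(\Delta)+1$ irreducible components.
\end{corollary}

\begin{proof}
If there are $N$ components, then $-\Art(\mathcal X/S)=N-1+\varphi$ by \cite[Proposition 1]{Liu94}, where $\varphi\geq0$ is the conductor exponent of the Jacobian of $C$.
\end{proof}

\begin{thebibliography}{DDMM}

\bibitem[DDMM]{DDMM} T.~Dokchitser, V.~Dokchitser, C.~Maistret and A.~Morgan, \emph{Arithmetic of hyperelliptic curves over local fields}, arXiv:1808.02936.

\bibitem[Kau99]{Kausz} I.~Kausz, \emph{A discriminant and an upper bound for $\omega^2$ for hyperelliptic arithmetic surfaces}, Compositio Math. \textbf{115} (1999), 37--69.

\bibitem[Liu94]{Liu94} Q.~Liu, \emph{Conducteur et discriminant minimal de courbes de genre $2$}, Compositio Math. \textbf{94} (1994), 51--79.

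\bibitem[Liu02]{LiuBook} Q.~Liu, \emph{Algebraic geometry and arithmetic curves}, Oxford Graduate Texts in Mathematics, vol.~6, Oxford University Press, 2002.

\bibitem[OS]{OS} A.~Obus and P.~Srinivasan, \emph{Conductor-discriminant inequality for hyperelliptic curves in odd residue characteristic}, Int. Math. Res. Not. (2024); arXiv:1910.02589.

\bibitem[OSS26]{OSS} A.~Obus, P.~Srinivasan and C.~Stewart, \emph{Conductor-discriminant inequality for tamely ramified cyclic covers I}, arXiv:2609.20553.

\bibitem[Ogg67]{Ogg} A.~P.~Ogg, \emph{Elliptic curves and wild ramification}, Amer. J. Math. \textbf{89} (1967), 1--21.

\bibitem[PS97]{PS} B.~Poonen and E.~F.~Schaefer, \emph{Explicit descent for Jacobians of cyclic covers of the projective line}, J. Reine Angew. Math. \textbf{488} (1997), 141--188.

\bibitem[Sai88]{Saito} T.~Saito, \emph{Conductor, discriminant, and the Noether formula of arithmetic surfaces}, Duke Math. J. \textbf{57} (1988), 151--173.

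\bibitem[SGA7]{SGA7} A.~Grothendieck, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique I} (SGA 7 I), Lecture Notes in Mathematics, vol.~288, Springer, 1972.

\bibitem[Sri15]{Sri15} P.~Srinivasan, \emph{Conductors and minimal discriminants of hyperelliptic curves with rational Weierstrass points}, arXiv:1508.05172.

\bibitem[Sri19]{Sri19} P.~Srinivasan, \emph{Conductors and minimal discriminants of hyperelliptic curves: a comparison in the tame case}, arXiv:1910.08228.

\bibitem[Ste26]{Stewart} C.~Stewart, \emph{Conductor-discriminant inequality for tamely ramified cyclic covers II}, arXiv:2609.20585.

\end{thebibliography}

\end{document}
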